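# Collision testers are optimal: a proof by the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Gouleakis, Peebles and Price proved that the collision testers for uniformity and for $\ell_2$-closeness have optimal sample complexity. We give one short proof of both theorems, for the same testers, thresholds and tolerances, with a better constant for uniformity and an explicit one for closeness. The proof never computes the variance of a collision count. Each test statistic is a conditional expectation of the inner product of two i.i.d. vectors. The root mean square of that inner product is the Frobenius norm of a single matrix, which we bound by the triangle inequality.

## 1. The theorem

Let $p,q$ be distributions on $[n]$, let $u$ be the uniform distribution, and let $\|\cdot\|$ be the Euclidean norm. For $m\ge2$, draw independent samples $X_1,\dots,X_m\sim p$ and $Y_1,\dots,Y_m\sim q$. The collision rates are

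$$
c_{XX}=\frac{\#\{i<j: X_i=X_j\}}{\binom m2},\qquad
c_{YY}=\frac{\#\{i<j: Y_i=Y_j\}}{\binom m2},\qquad
c_{XY}=\frac{\#\{(i,j): X_i=Y_j\}}{m^2}.
$$

The two testers of [DGPP], with statistics and thresholds rewritten in terms of these rates, are as follows.

- The **uniformity tester** says NO if $U:=c_{XX}-1/n$ is at least $3\varepsilon^2/(4n)$, and YES otherwise.
- The **closeness tester** says NO if $T:=c_{XX}+c_{YY}-2c_{XY}$ is at least $\varepsilon^2/2$, and YES otherwise.

**Theorem.** *Let $\varepsilon>0$ and $m\ge 2$.*

**(a)** *Suppose $m\ge 800\sqrt{n(1+\varepsilon^2)}/\varepsilon^2$. With probability at least $3/4$, the uniformity tester says YES if $\|p-u\|^2\le\varepsilon^2/(2n)$ and NO if $\|p-u\|^2\ge\varepsilon^2/n$.*

**(b)** *Suppose $\|p\|^2,\|q\|^2\le b$ and $m\ge800\sqrt b/\varepsilon^2$. With probability at least $3/4$, the closeness tester says YES if $\|p-q\|\le\varepsilon/2$ and NO if $\|p-q\|\ge\varepsilon$.*

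Part (a) gives Theorem 1 of [DGPP], which asks for $m\ge3200\sqrt n/\varepsilon^2$ and tacitly assumes $\varepsilon\le1$. Our requirement on $m$ is smaller for every $\varepsilon\le3$, and for large $\varepsilon$ the factor $\sqrt{1+\varepsilon^2}$ is necessary (Section 4). The usual $\ell_1$ guarantee follows because $\|p-u\|_1\ge\varepsilon$ implies $\|p-u\|^2\ge\varepsilon^2/n$.

Part (b) is Theorem 8 of [DGPP] with an explicit constant. As in that paper, "optimal" refers to the earlier matching lower bounds of [Pan, CDVV].

## 2. Previous proofs and what is new

Collision testers go back to Goldreich and Ron [GR] and Batu et al. [BFRSW], whose analyses were suboptimal in $\varepsilon$. The optimal analyses that I know, of these or closely related statistics, take one of three routes.

1. **Direct expansion.** For uniformity, [DGPP] sort pairs of collision indicators by how their indices overlap. They then control the cancellation in $\|p\|_3^3-\|p\|^4$ and split into cases according to the dominant variance term. Goldreich [Gol] and Canonne [Can] give streamlined accounts. For closeness, [DGPP] need a separate calculation with several pages of multinomial moments. Bădescu, O'Donnell and Wright [BOW] compute the corresponding variances and covariances in the quantum setting.

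2. **U-statistic theory.** Hoeffding's decomposition [Hoe48] splits $T-\mathbb ET$ into two linear and three quadratic pieces. One checks that they are orthogonal and bounds their variances. For U-statistic analyses of this statistic, see Chen and Qin [CQ] for vector data and Kim, Balakrishnan and Wasserman [KBW] for multinomials.

3. **Efron–Stein.** De Palma, Fanizza, Mowry and O'Donnell [DFMO] shorten the calculations for related classical and quantum statistics by using the Efron–Stein inequality and then estimating the influence of each sample.

**What is new** is a proof that needs none of these steps. Both parts of the theorem follow from a lemma whose proof is the chain

$$
\sqrt{\mathbb E\,T^2}\ \le\ \sqrt{\mathbb E\langle A,B\rangle^2}\ =\ \|\mathbb E\,AA^{\mathsf T}\|_F\ \le\ \|p-q\|^2+\frac{\|p\|+\|q\|}{\lfloor m/2\rfloor},
$$

where $A$ and $B$ are the empirical estimates of $p-q$ from the two halves of the data.

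The only moments we compute are the mean and covariance of one sample. There is no counting of overlaps, no third or fourth moment, no orthogonal decomposition and no Efron–Stein inequality. The three routes above also produce a mixed term such as $\sum_x(p_x+q_x)(p_x-q_x)^2$, which needs its own estimate. That term never appears here.

The ingredients are not new. Comparing a symmetric estimator with a simpler one by Jensen's inequality is the Rao–Blackwell argument [Hal, Bla], used for U-statistics in [Hoe63]. A version of it appears in [BOW] to show that their estimator has minimum variance, though they still compute that variance directly. Skorski [Sko] applies decoupling to collision counts one bin at a time. The inner product of two half-sample means is the Gaussian mean tester of Diakonikolas, Kane and Pensia [DKP], who use the middle equality above under their null hypothesis. The contribution here is to combine these ideas with the triangle inequality, so that one bound covers both collision testers in both the YES and NO cases.

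## 3. The proof

We use only Jensen's inequality, Chebyshev's inequality and the triangle inequality for the Frobenius norm $\|M\|_F=(\sum_{x,y}M_{xy}^2)^{1/2}$. Note that $\|vv^{\mathsf T}\|_F=\|v\|^2$ and $\|\operatorname{diag}(v)\|_F=\|v\|$. Also, if $C$ is positive semidefinite, then

$$
\|C+vv^{\mathsf T}\|_F^2=\|C\|_F^2+2v^{\mathsf T}Cv+\|v\|^4\ \ge\ \|C\|_F^2. \tag{1}
$$

We treat the two testers together. For closeness, put $S=T$. For uniformity, put $S=U$ and $q=u$; the samples $Y_j$ then exist only in the analysis. In both cases let

$$
\theta=\|p-q\|^2,\qquad \beta=\max(\|p\|,\|q\|).
$$

**Lemma.** *We have $\mathbb E S=\theta$ and $\sqrt{\mathbb E S^2}\le\theta+6\beta/m$.*

*Proof.* Let $k=\lfloor m/2\rfloor\ge m/3$, let $e_x$ be the $x$-th standard basis vector, and put

$$
A=\frac1k\sum_{i=1}^{k}(e_{X_i}-e_{Y_i}),\qquad B=\frac1k\sum_{j=k+1}^{2k}(e_{X_j}-e_{Y_j}).
$$

Then $\langle A,B\rangle$ is an average of terms

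$$
\mathbf 1[X_i=X_j]+\mathbf 1[Y_i=Y_j]-\mathbf 1[X_i=Y_j]-\mathbf 1[Y_i=X_j],\qquad i\ne j.
$$

For closeness, condition on the histograms of the two sample lists. The lists are then in independent, uniformly random orders, so the four indicators have means $c_{XX},c_{YY},c_{XY},c_{XY}$. For uniformity, condition only on the histogram of the $X_i$, so the means are $c_{XX},\frac1n,\frac1n,\frac1n$. In either case,

$$
S=\mathbb E\big[\langle A,B\rangle\ \big|\ \text{the observed histograms}\big].
$$

The vectors $A$ and $B$ are i.i.d. with mean $d=p-q$. Hence $\mathbb ES=\langle d,d\rangle=\theta$. By Jensen's inequality and independence,

$$
\mathbb E S^2\le\mathbb E\langle A,B\rangle^2=\sum_{x,y}\mathbb E[A_xA_y]\,\mathbb E[B_xB_y]=\|\mathbb E\,AA^{\mathsf T}\|_F^2 .
$$

A single sample $e_{X_1}$ has covariance matrix $\Sigma_p=\operatorname{diag}(p)-pp^{\mathsf T}$. By (1), $\|\Sigma_p\|_F\le\|\operatorname{diag}(p)\|_F=\|p\|$, and likewise for $q$. The triangle inequality now gives

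$$
\|\mathbb E\,AA^{\mathsf T}\|_F=\Big\|dd^{\mathsf T}+\frac{\Sigma_p+\Sigma_q}{k}\Big\|_F\le\theta+\frac{\|p\|+\|q\|}{k}\le\theta+\frac{6\beta}{m}.\qquad\blacksquare
$$

*Proof of the theorem.* Put $\gamma=\varepsilon^2/n$ in (a) and $\gamma=\varepsilon^2$ in (b), and let $\lambda=\max(\theta,\gamma)$.

The tester is correct whenever $|S-\theta|<\lambda/4$. In the NO case, $\lambda=\theta$, so $S>3\theta/4\ge3\gamma/4$, which is at least the threshold. In the YES case, $\lambda=\gamma$ and $\theta$ lies at least $\gamma/4$ below the threshold.

Next, $m\ge800\beta/\lambda$. In (b) this is immediate. In (a) we have $\beta^2=\|p\|^2=1/n+\theta$, so it follows from

$$
\frac{\beta^2}{\lambda^2}\le\frac1{n\gamma^2}+\frac1\gamma=\frac{n(1+\varepsilon^2)}{\varepsilon^4}.
$$

Thus $\eta:=6\beta/m\le\lambda/130$. By the lemma, $\operatorname{Var}S\le(\theta+\eta)^2-\theta^2=2\theta\eta+\eta^2$. Since $\theta\le\lambda$, Chebyshev's inequality gives

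$$
\Pr\Big[|S-\theta|\ge\frac\lambda4\Big]\le\frac{16\,(2\theta\eta+\eta^2)}{\lambda^2}\le16\Big(\frac2{130}+\frac1{130^2}\Big)<\frac14.\qquad\blacksquare
$$

## 4. Remarks

Nothing in this section is needed for the proof above.

**The range of $\varepsilon$.** Suppose $n/(1+\varepsilon^2)$ is an integer, and let $p$ be uniform on that many points. Then $\|p-u\|^2=\varepsilon^2/n$. The uniformity tester can say NO only if it sees a collision, which happens with probability at most $\binom m2(1+\varepsilon^2)/n$. For $\varepsilon\ge1$, success with probability $3/4$ therefore requires

$$
m\ge\sqrt{\frac n{1+\varepsilon^2}}\ge\frac{\sqrt{n(1+\varepsilon^2)}}{2\varepsilon^2}.
$$

So (a) is tight up to a constant for these parameters, and no bound of the form $C\sqrt n/\varepsilon^2$ holds for all $\varepsilon>0$. The proof in [DGPP] uses $\varepsilon\le1$ when it bounds $\sqrt{1+\varepsilon^2}$ by $\sqrt2$.

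**Unequal sample sizes.** Take $m_1\ge2$ samples from $p$ and $m_2\ge2$ from $q$. Define $T$ as before, dividing each collision count by its number of pairs. Halving each list separately, the same proof gives $\mathbb ET=\theta$ and

$$
\sqrt{\mathbb E T^2}\le\theta+\frac{\|p\|}{\lfloor m_1/2\rfloor}+\frac{\|q\|}{\lfloor m_2/2\rfloor}.
$$

The conclusion of (b) therefore holds once $m_1\ge800\|p\|/\varepsilon^2$ and $m_2\ge800\|q\|/\varepsilon^2$.

**Non-identical sources.** Suppose we get two independent draws from each of $p^{(1)},\dots,p^{(k)}$ and want to test whether their average $p$ is uniform. Garg et al. [GPSV] showed that $k=O(\sqrt n/\varepsilon^2+1/\varepsilon^4)$ suffices, and [DFMO] removed the second term. Our argument gives the improved bound as well.

Let $A$ and $B$ be the empirical distributions of the first and second draws, each minus $u$. They are i.i.d. with mean $p-u$ and covariance

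$$
\frac{\operatorname{diag}(p)}k-\frac1{k^2}\sum_{i}p^{(i)}(p^{(i)})^{\mathsf T}.
$$

By repeated use of (1), this matrix has Frobenius norm at most $\|p\|/k$. So the lemma, and with it part (a), holds with $m=2k$ and with $\langle A,B\rangle$ in place of $U$.
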